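\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\capa}{cap}

\title[Sharp thresholds for logarithmic Choquard equations]{Sharp growth thresholds for quasilinear\\ logarithmic Choquard equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $N$-Laplacian Choquard equation with logarithmic kernel, periodic potential and a nonlinearity of critical exponential growth. We prove that a nontrivial solution exists as soon as the growth coefficient of the nonlinearity exceeds a constant determined by a capacity. No convexity or Ambrosetti--Rabinowitz condition is imposed at finite heights. For constant potentials the threshold is optimal: at it and below it, there may be no nontrivial solution with energy up to the concentration level. We also prove the log-weighted Pohozaev--Trudinger inequality with the sharp Moser exponent in every dimension, as conjectured by Bucur, Cassani and Tarsi.
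\end{abstract}
\maketitle

\section{Introduction and main results}

\noindent Let $N\ge2$ and let $F(s)=\int_0^sf$. We are concerned with the system
\[
-\Delta_Nu+V|u|^{N-2}u=f(u)v,\qquad (-\Delta)^{N/2}v=F(u)\qquad\text{in }\Rn .
\]
The second equation is solved by $v=I_N*F(u)$, where
\[
I_N(x)=\frac1\gamma\log\frac1{|x|},\qquad \gamma=2^{N-1}\pi^{N/2}\Gamma(N/2);
\]
see \cite[Section 2]{BCT}. This leads to the Choquard equation
\begin{equation}\label{main}
-\Delta_Nu+V|u|^{N-2}u=(I_N*F(u))f(u)\qquad\text{in }\Rn .
\end{equation}
With $\|u\|^N=\int(|\nabla u|^N+V|u|^N)$, its energy is
\[
\I(u)=\frac1N\|u\|^N-\F(u),\qquad \F(u)=\frac12\int_{\Rn}(I_N*F(u))F(u)\,dx .
\]

\noindent For $N=2$ and $f(u)=u$, a variational theory in a log-weighted space was developed by Cingolani and Weth \cite{CW}. Exponential nonlinearities were treated by Cassani and Tarsi \cite{CT} in the plane and by Bucur, Cassani and Tarsi \cite{BCT} in higher dimensions. Later, approximation of the logarithm by powers gave radial solutions in the planar \cite{CDL}, zero mass \cite{R} and fractional \cite{CLR} cases. Since the kernel changes sign, these works on exponential growth bound Palais--Smale sequences by means of a global convexity assumption. In \cite{BCT} it reads
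\begin{equation}\label{old2}
\frac{N-2}N+\delta\le\frac{F(s)f'(s)}{f(s)^2}\le C\qquad\text{for all }s>0 .
\end{equation}
The existence theorem of \cite{BCT} also requires that $Ff'/f^2\to1$ at infinity, that $f(s)\asymp s^{q-1}$ near zero with $q>N$, and a condition of de Figueiredo--Miyagaki--Ruf type \cite{dFMR} with a large constant.

\noindent Our aim is to find the optimal form of this last condition. At the same time we remove \eqref{old2} and allow every $q>N/2$.

\medskip

\noindent We write $a\wedge b=\min\{a,b\}$, $w(x)=\log(e+|x|)$ and
\[
N'=\frac N{N-1},\qquad \alpha=N\omega_{N-1}^{1/(N-1)},\qquad L(s)=\alpha|s|^{N'},\qquad H=\sum_{j=1}^{N-1}\frac1j,
\]
where $\omega_{N-1}$ is the area of the unit sphere. Let $\capa_V(E)$ be the infimum of $\|\varphi\|^N$ over all $\varphi\in W^{1,N}(\Rn)$ with $\varphi\ge1$ on $E$, and set
\begin{equation}\label{ellstar}
\Lambda_V=\limsup_{r\to0}\,\sup_{z\in\Rn}|B_r|\,e^{\alpha\capa_V(B_r(z))^{-1/(N-1)}},\qquad
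\boxed{\ell_*(V)=\frac{\sqrt{(N-1)\gamma}}{\alpha\, e^{H+1/2}\,\Lambda_V}}\ .
\end{equation}
We have $0<\Lambda_V<\infty$, see Remark \ref{compare}. For constant $V$, scaling gives $\ell_*(V)=V\ell_*(1)$. If moreover $N=2$, the expansion of the Bessel function $K_0$ gives $\Lambda_V=4\pi e^{-2\gamma_E}/V$, where $\gamma_E$ is Euler's constant.

\medskip

\noindent Our assumptions are the following:
\begin{itemize}
\item[$(V)$] $V\in L^\infty(\Rn)$ is $\mathbb Z^N$-periodic and $V\ge V_0>0$;
\item[$(h_1)$] $f\in C(\R)$ vanishes on $(-\infty,0]$, $0\le F(s)\le Csf(s)$ for some $C>0$ and all $s>0$, and $f(s)=O(s^{q-1})$ as $s\to0^+$ for some $q>N/2$;
\item[$(h_2)$] $f(s)=O(e^{\lambda L(s)})$ as $s\to+\infty$, for every $\lambda>1$;
\item[$(h_3)$] for large $s$, $f$ is positive and $C^1$, and $h:=F/f$ satisfies $h'(s)\to0$ as $s\to+\infty$;
\item[$(h_4)$] $\displaystyle\ell(f):=\limsup_{s\to+\infty}s^{N'}F(s)e^{-L(s)}>\ell_*(V)$.
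\end{itemize}

\noindent They hold for $F(s)=s^qe^{L(s)}$, and for
\begin{equation}\label{example}
F(s)=\ell\,s^q(1+s)^{-q-N'}e^{L(s)}
\end{equation}
with $\ell>\ell_*(V)$, whenever $q>N/2$. They still hold if $f$ is modified on a compact subset of $(0,\infty)$ in any way that keeps it positive and continuous. The exponent $N/2$ cannot be lowered: if $F(s)\asymp s^q$ near zero with $q<N/2$, then the origin is not a local minimum of $\I$.

\medskip

\noindent The functional setting rests on the following inequality.

\begin{theorem}\label{thmA}
Let $q\ge1$ and let $W:\Rn\to(0,\infty)$ be such that $W^{-1/N}$ is Lipschitz, for instance $W=w$. Consider the completion of $C_c^\infty(\Rn)$ in the norm $\big(\|\nabla u\|_N^N+\|u\|_{L^q(Wdx)}^N\big)^{1/N}$. For every $a>0$, the integral
\[
\int_{\Rn}(|u|\wedge1)^q\,e^{a|u|^{N'}}\,W\,dx
\]
is finite on this space. It is bounded on the unit ball if and only if $a\le\alpha$.
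\end{theorem}

\noindent For $q=N$ and $W=w$, \cite[Theorem 1.1]{BCT} gives the bound for $a\le\alpha(\frac N{N+1})^{1/(N-1)}$, and the value $\alpha$ is conjectured in \cite[Section 3]{BCT}. Tarsi \cite{T} proved the planar case. For $q=N$ the statement is a Moser inequality for the metric $W^{2/N}dx^2$, so under geometric bounds it is also accessible through results on manifolds \cite{LiLu,FMQ}. Our proof is direct, and its last step is the level set argument of Lam and Lu \cite{LL}.

\medskip

\noindent With $q$ as in $(h_1)$, let $X=W^{1,N}(\Rn)\cap L^q(w\,dx)$. By a solution of \eqref{main} we mean a critical point of $\I$ in $X$. The mountain pass level $m_V$ is the infimum of $\max\I$ over all paths in $X$ from $0$ to $\{\I<0\}$. Our main results are the next two theorems.

\begin{theorem}\label{thmB}
Assume $(V)$ and $(h_1)$--$(h_4)$. Then $0<m_V<1/N$, and \eqref{main} has a nontrivial solution $u\ge0$ in $X$ such that either $\I(u)=m_V$ or $\I(u)\le m_V-1/N$. If $F/f$ is Lipschitz on $(0,\infty)$ with $(F/f)'\le2/N$, in particular under \eqref{old2}, then $\I(u)=m_V$.
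\end{theorem}

\begin{theorem}\label{thmC}
Let $V$ be a positive constant and $0<\ell\le\ell_*(V)$. There is a nonlinearity satisfying $(h_1)$--$(h_3)$, \eqref{old2}, $f(s)\asymp s^{q-1}$ near zero with $q>N$, and
\[
\lim_{s\to+\infty}s^{N'}F(s)e^{-L(s)}=\ell,
\]
for which $m_V=1/N$ and \eqref{main} has no nontrivial solution with $\I(u)\le1/N$. In particular there is no mountain pass solution. If $\ell<\ell_*(V)$, one can take \eqref{example} with any sufficiently large $q$.
\end{theorem}

\noindent Thus for constant potentials neither the power, nor the constant, nor the strict inequality in $(h_4)$ can be improved, even within the class considered in \cite{BCT}. We do not prove optimality of $\ell_*(V)$ for nonconstant $V$, and Theorem \ref{thmC} does not exclude solutions with energy above $1/N$. We also do not know whether the second alternative in Theorem \ref{thmB} can always be avoided.

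\noindent Some of the ideas come from local problems. The Carleson--Chang profile \cite{CC} was used to lower the constant of \cite{dFMR} in \cite{dFdOR}, and it was glued to a Green function in $\Rn$ in \cite{LR}. The growth $s^{-N'}e^{L(s)}$, and its connection with ground states through the Pohozaev identity, appear in \cite{IMN,MS}.

\subsection*{Overview} Section \ref{prel} contains preliminary material, and Section \ref{ineq} proves Theorem \ref{thmA}. In Section \ref{var} we prove Theorem \ref{thmB}. Instead of bounding all Palais--Smale sequences, we show by a second order deformation that the component of $\{\I<m_V\}$ containing the origin is bounded in $W^{1,N}(\Rn)$, and we work near its boundary. Section \ref{opt} proves Theorem \ref{thmC}.

\section{On the logarithmic kernel and exponential integrability}\label{prel}

\noindent We first split the kernel so that its singular part is positive definite. Let $\varrho(|x|)$ be the convolution with itself of a nonnegative radial function in $C_c^\infty$, normalized by $\varrho(0)=1$. Put
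\[
k_+(x)=\frac1\gamma\int_0^{R_0}\varrho\Big(\frac{|x|}r\Big)\frac{dr}r,\qquad k_-=k_+-I_N .
\]
Then $k_+\ge0$ is positive definite, has compact support, and lies in $L^r$ for $1\le r<\infty$. The radial derivative of $\gamma k_-$ is $(1-\varrho(|x|/R_0))/|x|\ge0$, and $\gamma k_-(0)=\log R_0+\text{const}$. We fix $R_0$ so large that $k_-\asymp w$.

\noindent Let $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_\pm$ be the bilinear forms with kernels $I_N(x-y)$ and $k_\pm(x-y)$. Then $|g|_*=\langle|g|,|g|\rangle_+^{1/2}$ is a norm, monotone in $|g|$. By the Cauchy--Schwarz and Young inequalities,
\[
|\langle g_1,g_2\rangle_+|\le|g_1|_*|g_2|_*,\qquad c_R\|g\|_{L^1(B_R)}\le|g|_*\le C_p\|g\|_p\quad(1<p\le2).
\]
We set $P(u)=|F(u)|_*^2$, $Q(u)=\langle F(u),F(u)\rangle_-$ and $M(u)=\int F(u)$, so that
\begin{equation}\label{split}
\I(u)=\frac1N\|u\|^N+\frac12Q(u)-\frac12P(u),\qquad M(u)^2\le CQ(u).
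\end{equation}

\begin{lemma}\label{signs}
There are $c,C>0$ such that, for every $0\le g\in L^1(w\,dx)\cap L^2$, some function $\psi$ with $|\psi|\le1$ and $|\nabla\psi|\le C$ satisfies $\langle\psi g,\psi g\rangle\ge c|g|_*^2$.
\end{lemma}

\begin{proof}
Let $\{\psi_j\}$ be a partition of unity made of lattice translates of a smooth nonnegative function whose support has diameter at most $1/2$. Let $\psi=\sum\pm\psi_j$, with independent random signs. The expectation of $\langle\psi g,\psi g\rangle$ is $\sum\langle\psi_jg,\psi_jg\rangle$. This is at least $c\sum|\psi_jg|_*^2$, since $I_N\ge ck_+$ on $B_{1/2}$. As $k_+$ has compact support, Cauchy--Schwarz gives $|g|_*^2\le C\sum|\psi_jg|_*^2$.
\end{proof}

\noindent We shall use the following classical results.

\begin{proposition}\label{classical}
Let $v\in W^{1,N}(\Rn)$ with $\|\nabla v\|_N\le1$.
\begin{itemize}
\item[(i)] \cite{M} $\int_{\{v\ne0\}}e^{L(v)}\le C|\{v\neq0\}|$.
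\item[(ii)] \cite{AT} If $0<\lambda<1$, then $\int(|v|\wedge1)^Ne^{\lambda L(v)}\le C_\lambda\|v\|_N^N$.
\item[(iii)] \cite{CC,Li} If $v_n\rightharpoonup0$ in $W_0^{1,N}(B_r)$ and $\|\nabla v_n\|_N\le1$, then
\[
\limsup_n\int_{B_r}(e^{L(v_n)}-1)\le e^H|B_r|.
\]
\item[(iv)] \cite{CL} If $0\le g\in L^1(w\,dx)\cap L^2$ and $M=\int g>0$, then
\[
N\gamma\langle g,g\rangle\le M\int g\log(g/M)+CM^2 .
\]
\end{itemize}
\end{proposition}

\begin{lemma}\label{higher}
Let $\{u_n\}$ be bounded in $W^{1,N}(\Rn)$, with $\limsup\|\nabla(u_n-s)^+\|_N<1$ for some $s>0$. Then $\int_{\{u_n>1\}}e^{\lambda L(u_n)}$ is bounded for some $\lambda>1$. Under $(h_1)$ and $(h_2)$, $u_nf(u_n)$ is then bounded in $L^2+L^p$ for some $p\in(1,2]$, and $|F(u_n)\one_{\{u_n>s_n\}}|_*\to0$ whenever $s_n\to\infty$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{classical}(i) to a multiple of $(u_n-s)^+$, and use $L(s+t)\le(1+\delta)L(t)+C_{\delta,s}$. The other claims follow from H\"older's inequality and $2q>N$.
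\end{proof}

\begin{lemma}\label{decay}
If $0\le u\in W^{1,N}(\Rn)$ and $-\Delta_Nu+V_0u^{N-1}\le0$ outside $\overline{B_R(z)}$, then $\int e^{c|x-z|}u^N\le C_R\|u\|_N^N$, where $c=c(N,V_0)>0$.
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be bounded, Lipschitz and zero on $B_{R+1}(z)$. Testing with $\zeta^Nu$ and using Young's inequality gives $V_0\int\zeta^Nu^N\le C\int|\nabla\zeta|^Nu^N$. Take for $\zeta$ a fixed cutoff times $e^{c|x-z|/N}\wedge j$, with $c$ small, and let $j\to\infty$.
\end{proof}

\section{A sharp weighted Pohozaev--Trudinger inequality}\label{ineq}

\begin{proof}[Proof of Theorem \ref{thmA}]
The hypothesis on $W$ gives $|\nabla W^{1/N'}|\le CW$. Let $E$ be a smooth bounded set and $\mu=\int_EW$. The sharp Sobolev inequality in $BV$, applied to $W^{1/N'}\one_E$, yields
\[
(\alpha\mu)^{1/N'}\le\int_{\partial E}W^{1/N'}+C\mu .
\]
Hence there are $\mu_0,C_1>0$ such that
\begin{equation}\label{iso}
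\Big(\int_{\partial E}W^{1/N'}\Big)^{N'}\ge\frac{\alpha\mu}{1+C_1\mu^{1/N}}\qquad\text{if }\mu\le\mu_0 .
\end{equation}

\noindent Let $0\neq u\in C_c^\infty$, $A=\|\nabla u\|_N$ and $B=\|u\|_{L^q(Wdx)}$, with $A^N+B^N\le1$. Set
\[
\mu(t)=\int_{\{|u|>t\}}W,\qquad \tilde\mu=\mu\, e^{NC_1\mu^{1/N}},\qquad t_0=\mu_0^{-1/q}B .
\]
Then $\mu(t_0)\le\mu_0$. For a.e.\ $t\in(t_0,\max|u|)$ we have $-\mu'(t)=\int_{\{|u|=t\}}W/|\nabla u|>0$. By H\"older's inequality and \eqref{iso},
\[
\int_{\{|u|=t\}}|\nabla u|^{N-1}\ge\Big(\frac{\alpha\tilde\mu(t)}{-\tilde\mu'(t)}\Big)^{N-1}.
\]
Let $U\ge0$ be the radial nonincreasing function with $|\{U>t\}|=\tilde\mu(t_0+t)$. Its profile is locally absolutely continuous, because $\tilde\mu'<0$ a.e. The right hand side above equals $\int_{\{U=t-t_0\}}|\nabla U|^{N-1}$, so $\|\nabla U\|_N\le A$ by the coarea formula. Put $v=(|u|-t_0)^+/A$. Since $\mu\le\tilde\mu$, Proposition \ref{classical}(i) gives
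\[
\int_{\{|u|>t_0\}}e^{L(v)}W\le\int_{\{U>0\}}e^{L(U/A)}\le C\tilde\mu(t_0)\le C .
\]
From $|u|\le Av+B\mu_0^{-1/q}$ and H\"older's inequality in $\R^2$ we get $|u|^{N'}\le v^{N'}+\mu_0^{-N'/q}$. This bounds the integral over $\{|u|>t_0\}$ for $a=\alpha$. On the complement the integrand is at most $C|u|^qW$. Density and Fatou's lemma extend the bound to the unit ball.

\noindent Finiteness for every $a$ follows by writing $u$ as a function in $C_c^\infty$ plus a function of small norm. Finally, the usual Moser functions with unit Dirichlet norm tend to zero in $L^q(W dx)$. After normalization they make the integral diverge when $a>\alpha$.
\end{proof}

\section{The variational framework: proof of Theorem \ref{thmB}}\label{var}

\noindent In this section we assume $(V)$ and $(h_1)$--$(h_3)$. We have $f(s)\le C|s|^{q-1}e^{2L(s)}$. By Theorem \ref{thmA}, $X$ embeds in $L^r(w\,dx)$ for $q\le r<\infty$. A convergent sequence in $X$ has a subsequence dominated by an element of $X$. Hence, by Theorem \ref{thmA} again, $u\mapsto f(u)$ is continuous from $X$ to $L^r(w\,dx)$ for $q/(q-1)\le r<\infty$. It follows that $u\mapsto F(u)$ is $C^1$ from $X$ to $L^1(w\,dx)\cap L^2$, and so $\I\in C^1(X)$.

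\subsection{Mountain pass geometry and level}
For small $\|u\|$ we have $P(u)\le C\|F(u)\|_2^2\le C\|u\|^{2q}$. As $2q>N$, \eqref{split} gives $\I(u)\ge\|u\|^N/(2N)$ for such $u$. Therefore $m_V>0$.

\begin{remark}\label{compare}
Theorem \ref{thmA} with $W=V_0$ and $q=N$, applied to $\varphi/\|\varphi\|$, shows that $\Lambda_V<\infty$. Testing the capacity with $1\wedge\frac{\log^+(\rho/|x|)}{\log(\rho/r)}$ gives, for every $\rho>0$,
\begin{equation}\label{lower}
\Lambda_V\ge|B_\rho|\exp\Big(-\frac{N!\,\rho^N\sup_{B_\rho}V}{(N-1)N^N}\Big).
\end{equation}
The growth condition of \cite{BCT} is $\lim s^{N'+1}f(s)F(s)e^{-2L(s)}\ge\beta>\nu$, where $\nu$ is built from a radius $\rho\le1/2$. By l'H\^opital's rule it implies $\ell(f)^2\ge\beta/(\alpha N')$. So $(h_4)$ only requires $\beta>\alpha N'\ell_*(V)^2$. By \eqref{lower}, this number is at most $\nu/(2e^{2H+1})$, whichever radius is used in $\nu$.
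\end{remark}

\begin{lemma}\label{level}
If $\ell(f)>0$, then $m_V\le1/N$. If $\ell(f)>\ell_*(V)$, then $m_V<1/N$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the height.} Fix $0<\ell<\ell(f)$. Write $L=L(s)$ and $h_0=ds/dL=s/(N'L)$, and regard $G=\log(s^{N'}F(s))-L$ as a function of large $L$. Take $L_j\to\infty$ with $G(L_j)\ge\log\ell$. By $(h_2)$, for each $\delta>0$ the function $G(L)-\delta|L-L_j|$ attains its maximum. The maximum points tend to infinity with $j$, and there $G\ge\log\ell$ and $|G'|\le\delta$. Since $G'=h_0/h+1/L-1$, we find a sequence $s\to\infty$ along which
\[
F(s)\ge\ell\alpha e^L/L,\qquad h(s)/h_0\to1 .
\]
All limits below are taken along this sequence. By $(h_3)$, $F(s+h_0y)/F(s)\to e^y$ locally uniformly in $y$. Also, $F$ is convex at infinity, so $F(s+h_0y)\ge yF(s)/2$ for $y\ge0$.

\smallskip

\noindent\emph{Step 2: the test function.} Take $r<1/2$ small, a ball $B_r(z)$, and a compactly supported $\varphi\in W^{1,N}$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_r(z)$. We use coordinates centered at $z$. Put
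\[
\kappa=\alpha\|\varphi\|^{-N'},\qquad \Lambda=|B_r|e^\kappa,\qquad
\sigma=\alpha^{1-N}\|V\|_\infty\int_{B_r}\Big(\kappa+N\log\frac r{|x|}\Big)^Ndx .
\]
We can make $\Lambda$ arbitrarily close to $\Lambda_V$. Then $\kappa=O(\log(1/r))$, so we can make $\sigma<1$ arbitrarily small at the same time.

\noindent Let $Z(\rho)=N\log(1+\rho^{N'})$. The substitution $t=\rho^{N'}$ gives
\[
\int_{\Rn}e^{-Z(|y|)}dy=|B_1|,\qquad \int_{B_\rho}|Z'(|y|)|^Ndy=(\alpha N')^{N-1}\big(Z(\rho)-NH+o(1)\big)
\]
as $\rho\to\infty$. Define $\eps$ by $Z(r/\eps)=N'(L-\kappa)$, so that $\eps^N|B_1|=(\Lambda+o(1))e^{-L}$. Set
\[
U=s-h_0Z(|x|/\eps)\quad\text{in }B_r,\qquad U=\frac{\kappa s}L\,\varphi\quad\text{outside }B_r .
\]
The two expressions agree on $\partial B_r$. In $B_r$ we have $0\le U\le\frac sL(\kappa+N\log\frac r{|x|})$. Since $(s/L)^N=\alpha^{1-N}/L$, the exterior contributes at most $\kappa/L$ to $\|U\|^N$, and the potential term in $B_r$ at most $\sigma/L$. The gradient term in $B_r$ equals $(Z(r/\eps)-NH+o(1))/(N'L)$. Thus
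\begin{equation}\label{normU}
\|U\|^N\le1-\frac{(N-1)H-\sigma+o(1)}L .
\end{equation}

\smallskip

\noindent\emph{Step 3: the energy of $tU$ for $0\le t\le2$.} Fix $R$ so large that $\vartheta=|B_1|^{-1}\int_{B_R}e^{-Z}$ is close to $1$. Let $M_0,M_1,M_2$ be the integrals of $F(tU)$ over $B_{R\eps}$, $B_r$ and $\Rn\setminus B_r$. Outside $B_r$, $U=O(L^{-1/N})$ and its support is fixed. Hence $M_2=O(L^{-q/N})=o(L^{-1/2})$, and
\begin{align*}
2\gamma\F(tU)&\ge M_0^2\log\frac r{R\eps}+M_1^2\log\frac1{2r}-CM_2(M_1+M_2)\\
&\ge\frac LN(1+o(1))M_0^2-o(1/L).
\end{align*}
Together with \eqref{normU}, this gives $\I(tU)<1/N$ for $t\le1$.

\noindent For $t\ge1$ write $t=1+\tau/(N'L)$. Then $tU=s+h_0(\tau-tZ(|x|/\eps))$ in $B_r$. If $\tau\ge2Z(R)$, Step 1 gives $M_0\ge c(\tau-2Z(R))/L$, and therefore
\[
L\,(N\I(tU)-1)\le C\tau-c(\tau-2Z(R))^2+o(1).
\]
So $\I(tU)<1/N$ for $\tau\ge T$, with $T$ independent of $L$. Moreover $\I(2U)\to-\infty$.

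\noindent Uniformly for $0\le\tau\le T$, Step 1 gives $M_0\ge(\ell\alpha\Lambda\vartheta e^\tau+o(1))/L$. Put $K=\big(\frac{\ell\Lambda\vartheta}{\ell_*(V)\Lambda_V}\big)^2$. By \eqref{ellstar} and \eqref{normU},
\begin{align*}
L\,(N\I(tU)-1)&\le(N-1)\Big(\tau-H-\frac K2e^{2(\tau-H)-1}\Big)+\sigma+o(1)\\
&\le-\frac{N-1}2\log K+\sigma+o(1).
\end{align*}
Letting $L\to\infty$ shows that $m_V\le1/N$. If $\ell>\ell_*(V)$, we can choose $\Lambda,\vartheta,\sigma$ so that the last line is negative, and then $m_V<1/N$.
\end{proof}

\subsection{On the sublevel component of the origin}
For the rest of this section we use $(h_4)$ only through the inequality $m_V<1/N$. Let $\Oo$ be the component of $\{\I<m_V\}\subset X$ that contains $0$. It is open and path connected, and $\I=m_V$ on $\partial\Oo$. By the definition of $m_V$,
\begin{equation}\label{pos}
\I\ge0\quad\text{on }\Oo .
\end{equation}
By \eqref{split}, $\|u\|^N+Q(u)+M(u)^2\le C(1+P(u))$ on $\Oo$.

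\noindent Given $\eps\in(0,1/2]$, use $(h_3)$ to choose $\sigma_\eps$ such that $|h'(s)|\le\eps$ and $0<h(s)\le\eps s$ for $s\ge\sigma_\eps/2$. Let
\[
\chi(s)=1\wedge\eps\log^+\frac{F(s)}{F(\sigma_\eps)},\qquad g_u=\chi(u)F(u).
\]
Then $\chi=0$ for $s\le\sigma_\eps$, $0\le h\chi'\le\eps$, and $\chi=1$ beyond some $s_\eps$.

\begin{lemma}\label{drop}
There are $c_0,C_0>0$, independent of $\eps$, with the following property. If $u\in\Oo$ and $|g_u|_*^2\ge C_0\eps(1+P(u))$, then there is $\hat u\in\Oo$ such that
\[
\I(\hat u)\le\I(u)-c_0|g_u|_*^2,\qquad \hat u^+\ge u^+/2,\qquad F(\hat u)\ge F(u)/4 .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be given by Lemma \ref{signs} for $g_u$. For $|t|\le1/2$ set
\[
u_t=u+h(u)\log\big(1+t\psi\chi(u)\big),
\]
with $u_t=u$ where $u\le\sigma_\eps$. This is a continuous path in $X$, and $u_t^+\ge u^+/2$. For $s\ge\sigma_\eps$ and $|\tau|\le\log2$,
\[
\log\frac{F(s+\tau h(s))}{F(s)}=\int_0^\tau\frac{h(s)}{h(s+yh(s))}\,dy=\tau+O(\eps\tau^2),
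\]
and the integrand is at most $2$. Hence $F(u_t)\ge F(u)/4$ and
\[
|F(u_t)-F(u)-t\psi g_u|\le C\eps t^2F(u).
\]
It follows that
\[
2\F(u_t)\ge2\F(u)+2t\langle F(u),\psi g_u\rangle+ct^2|g_u|_*^2-C\eps t^2(P(u)+Q(u)).
\]
Next write $u_t=u+t\phi+R_t$, with $\phi=\psi h(u)\chi(u)$. The bounds on $h$, $h'$ and $h\chi'$ give $\|\phi\|\le C\eps\|u\|$ and $\|R_t\|\le C\eps t^2\|u\|$. Since $N\ge2$, Taylor's formula bounds $\|u_t\|^N-\|u\|^N$ by a term linear in $t$ plus $C\eps t^2\|u\|^N$. Altogether, for some $a_1\in\R$,
\[
\I(u_t)\le\I(u)+a_1t-t^2\big(c|g_u|_*^2-C\eps(1+P(u))\big).
\]
Take $C_0=2C/c$, and move $t$ from $0$ to $\pm1/2$ with the sign for which $a_1t\le0$. The path stays in $\Oo$, and its endpoint is $\hat u$.
\end{proof}

\begin{proposition}\label{bounded}
We have
\[
K:=\sup_{\Oo}P<\infty,\qquad \lim_{s\to\infty}\,\sup_{u\in\Oo}|F(u)\one_{\{u>s\}}|_*=0 .
\]
\end{proposition}

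\begin{proof}
By Lemma \ref{drop} and \eqref{pos}, every $u\in\Oo$ satisfies
\[
|g_u|_*^2\le C_0\eps(1+P(u))+m_V/c_0.
\]
Moreover,
\[
|F(u)-g_u|_*^2\le C\|F(u)\one_{\{u\le s_\eps\}}\|_2^2\le CF(s_\eps)M(u)\le C_\eps(1+P(u))^{1/2}.
\]
Since $P(u)\le2|g_u|_*^2+2|F(u)-g_u|_*^2$, a choice of $\eps\le1/(4C_0)$ gives $K<\infty$.

\noindent Suppose now that $u_n\in\Oo$, $s_n\to\infty$ and $|F(u_n)\one_{\{u_n>s_n\}}|_*\ge\kappa>0$. Let $d=c_0\kappa^2$. Fix $\eps$ so small that $\eta=(C_0\eps(1+K))^{1/2}$ satisfies $\eta\le\kappa$ and $\eta\sqrt K\le d/2$. For large $n$ we have $|g_{u_n}|_*\ge\kappa$.

\noindent Starting from $u_n$, apply Lemma \ref{drop} repeatedly for as long as $|g_u|_*\ge\eta$. The first step lowers the energy by at least $d$. By \eqref{pos}, there are at most $J=m_V/(c_0\eta^2)$ steps. We reach $v_n\in\Oo$ with
\[
\I(v_n)\le m_V-d,\qquad |F(v_n)\one_{\{v_n>s_\eps\}}|_*\le\eta,\qquad |F(v_n)\one_{\{v_n>2^{-J}s_n\}}|_*\ge4^{-J}\kappa .
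\]
The last inequality and Lemma \ref{higher} force $\liminf\|\nabla(v_n-s_\eps)^+\|_N\ge1$.

\noindent Consider $v_{n,t}=v_n\wedge s_\eps+t(v_n-s_\eps)^+$, for $0\le t\le1$. In passing from $v_n$ to $v_{n,t}$, neither $Q$ nor the potential term increases, and $P$ decreases by at most $2\eta\sqrt K$. Thus
\[
\I(v_{n,t})\le m_V-\frac d2-\frac{1-t^N}N\|\nabla(v_n-s_\eps)^+\|_N^N .
\]
So $v_{n,0}\in\Oo$, while $\I(v_{n,0})<0$ for large $n$. This contradicts \eqref{pos}.
\end{proof}

\noindent We now locate a Palais--Smale sequence near $\partial\Oo$, following Ghoussoub and Preiss \cite{GP}. We use the norms of Cerami type
\[
\|\phi\|_u=\|\phi\|+|f(u)\phi|_*+\frac{\|\phi\|_{L^q(wdx)}}{1+\|u\|_{L^q(wdx)}} .
\]

\begin{lemma}\label{PS}
There are $u_n\in X$ such that $\I(u_n)\to m_V$ and $|\I'(u_n)\phi|\le o(1)\|\phi\|_{u_n}$ uniformly in $\phi\in X$. Moreover $\|u_n\|$, $P(u_n)$ and $Q(u_n)$ are bounded, and
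\begin{equation}\label{tails}
\lim_{s\to\infty}\limsup_{n}|F(u_n)\one_{\{u_n>s\}}|_*=0 .
\end{equation}
\end{lemma}

\begin{proof}
The norms $\|\cdot\|_u$ are equivalent to the norm of $X$ and depend continuously on $u$. Their length distance $\mathrm d(u,v)$ dominates $\|u-v\|+|F(u)-F(v)|_*$. It also dominates the increment of $\log(1+\|\cdot\|_{L^q(wdx)})$, and hence it is complete. By Proposition \ref{bounded}, it suffices to obtain the first assertion together with $\mathrm d(u_n,\partial\Oo)\to0$.

\noindent Suppose this is impossible. Then, for some $0<\delta<m_V/3$, the dual norm of $\I'(u)$ exceeds $\delta$ whenever $\mathrm d(u,\partial\Oo)\le3\delta$ and $|\I(u)-m_V|\le3\delta$. A partition of unity gives a locally Lipschitz field $Y$, vanishing outside this set, such that $\|Y(u)\|_u\le1$, $\I'(u)Y(u)\le0$, and
\[
\I'(u)Y(u)\le-\delta/2\qquad\text{if }\ \mathrm d(u,\partial\Oo)\le\delta,\quad |\I(u)-m_V|\le\delta .
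\]
Take a path from $0$ to $\{\I<0\}$ on which $\I<m_V+\delta^2/2$, and let it flow along $Y$ for time $\delta$. Its endpoints do not move, so the new path meets $\partial\Oo$. The trajectory ending at such a point stays within distance $\delta$ of $\partial\Oo$, with $m_V\le\I\le m_V+\delta$. It therefore loses energy at least $\delta^2/2$. This is impossible, as $\I=m_V$ on $\partial\Oo$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $\{u_n\}$ be given by Lemma \ref{PS}. We pass to subsequences freely.

\smallskip

\noindent\emph{Step 1: nonvanishing.} Suppose that $P(u_n)\to0$. Then $\limsup\|u_n\|^N\le Nm_V<1$, and $|u_nf(u_n)|_*$ is bounded by Lemma \ref{higher}. Testing with $u_n$ gives
\begin{equation}\label{nehari}
\|u_n\|^N+\langle F(u_n),u_nf(u_n)\rangle_-=\langle F(u_n),u_nf(u_n)\rangle_++o(1).
\end{equation}
The right hand side tends to zero. Since $F(s)\le Csf(s)$, we get $\I(u_n)\to0$, a contradiction.

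\noindent By \eqref{tails}, there is then an $s$ such that $g_n=F(u_n\wedge s)$ satisfies
\[
0<c\le|g_n|_*^2\le M(u_n)\|k_+*g_n\|_\infty .
\]
As $g_n\le F(s)$, it follows that $\int_{B_R(y_n)}g_n\ge c'>0$ for some $R$ and some $y_n\in\mathbb Z^N$. So $u_n(\cdot+y_n)\to u$ weakly in $W^{1,N}$ and a.e., with $F(u)\not\equiv0$. In particular $w(y_n)^{1/q}\le C\|u_n\|_{L^q(wdx)}$. We rename the translated sequence $u_n$. By the last inequality, $\I'(u_n)\phi_n\to0$ whenever, for some fixed $C$ and $R$,
\begin{equation}\label{adm}
\|\phi_n\|+|f(u_n)\phi_n|_*\le C,\qquad |\phi_n|\le C(|u_n|+\one_{B_R}).
\end{equation}

\smallskip

\noindent\emph{Step 2: convergence of $F(u_n)$.} Since $F(u)\not\equiv0$, we have $k_-*F(u_n)\ge cw$. Hence $\int wF(u_n)\le CQ(u_n)\le C$. Therefore $F(u_n\wedge s)\to F(u\wedge s)$ in $L^1\cap L^2$ for each $s$, and \eqref{tails} gives $|F(u_n)-F(u)|_*\to0$.

\noindent We claim that $F(u_n)\to F(u)$ in $L^1(w\,dx)$ as well. Given $\eps$, define
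\[
\Theta(s)=s^+\quad(s\le\sigma_\eps),\qquad \Theta(s)=\max\{\sigma_\eps-\eps(s-\sigma_\eps),\,h(s)\}\quad(s>\sigma_\eps).
\]
Then $0\le\Theta\le s^+$, $-\eps\le\Theta'\le1$, and $cF\le f\Theta\le F+C_\eps|s|^{N/2}$, with $c$ independent of $\eps$. Let $\eta$ be a cutoff equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$, with $|\nabla\eta|\le2/R$. The functions $\eta\Theta(u_n)$ satisfy \eqref{adm}. Testing with them gives, for large $R$,
\begin{align*}
c\int_{\{|x|>2R\}}wF(u_n)&\le\langle F(u_n),\eta f(u_n)\Theta(u_n)\rangle_-\\
&\le C_\eps|F(u_n)\one_{\{|x|>R/2\}}|_*+C\eps+\frac CR+o(1).
\end{align*}
Let $n\to\infty$, then $R\to\infty$, then $\eps\to0$. This proves the claim. Consequently $\F(u_n)\to\F(u)$, and $I_N*F(u_n)\to I_N*F(u)$ in $L^r_{\rm loc}$ for all $r<\infty$.

\smallskip

\noindent\emph{Step 3: $u$ is a solution.} Let $|\nabla u_n|^N\rightharpoonup\mu$ as measures. Let $\Sigma$ be the finite set of atoms of $\mu$ with mass at least $\delta_0$, where $\delta_0=\delta_0(N)$ is small. Apply Moser's inequality to $u_n-u$ times a cutoff. It shows that $f(u_n)$ is bounded in $L^2(B)$, for a small ball $B$ around any point outside $\Sigma$.

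\noindent Let $0\le\zeta\in C_c^\infty(B)$, and let $T$ be the truncation at $\pm1$. As in \cite{BM}, we test with $\zeta T(u_n-u)$, which satisfies \eqref{adm} and tends to zero in every $L^r$, $r<\infty$. We obtain
\[
\int_{\{|u_n-u|<1\}}\zeta\,\big(|\nabla u_n|^{N-2}\nabla u_n-|\nabla u|^{N-2}\nabla u\big)\cdot\nabla(u_n-u)\to0 .
\]
Hence $\nabla u_n\to\nabla u$ a.e., and $u$ satisfies \eqref{main} in $\Rn\setminus\Sigma$ in the sense of distributions. Points have zero $N$-capacity and the right hand side is in $L^2_{\rm loc}$, so the equation holds in $\Rn$.

\noindent Testing with $u^-$ shows that $u\ge0$. Since $k_+*F(u)$ is bounded and $k_-*F(u)\ge cw$, the function $I_N*F(u)$ is negative outside a ball. Lemma \ref{decay} and H\"older's inequality give $u\in L^q(w\,dx)$. Thus $u\in X$, and $\I'(u)=0$ by density of $C_c^\infty$.

\smallskip

\noindent\emph{Step 4: the energy.} By Step 2,
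\[
\|u_n\|^N\to\|u\|^N+N(m_V-\I(u)),
\]
so $\I(u)\le m_V$. Suppose that $\I(u)>m_V-1/N$. Then, for large $s$,
\[
\limsup_n\|\nabla(u_n-s)^+\|_N^N\le N(m_V-\I(u))+\|u\|^N-\|u\wedge s\|^N<1 .
\]
By Lemma \ref{higher}, \eqref{nehari} holds and $u_nf(u_n)\rightharpoonup uf(u)$ in $L^2+L^p$. The right hand side of \eqref{nehari} converges to $\langle F(u),uf(u)\rangle_+$, by Step 2 and because $k_+*F(u)\in L^2\cap L^\infty$. Fatou's lemma on the left gives
\[
\limsup\|u_n\|^N\le\langle F(u),uf(u)\rangle=\|u\|^N .
\]
Hence $\I(u)=m_V$.

\noindent Finally, let $h$ be Lipschitz on $(0,\infty)$ with $h'\le2/N$. By $(h_1)$, $h(0^+)=0$. Testing with $h(u)$ gives $2\F(u)\le\frac2N\|u\|^N$. Thus $\I(u)\ge0>m_V-1/N$, and so $\I(u)=m_V$. \qed

\section{Optimality of the threshold: proof of Theorem \ref{thmC}}\label{opt}

\noindent From now on $V$ is constant. We write $\ell_*=\ell_*(V)$ and $D=e^H\Lambda_V$, so that
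\begin{equation}\label{rel}
e\,(\ell_*\alpha D)^2=(N-1)\gamma .
\end{equation}
To a function $u\ge0$ we associate
\[
a=\|\nabla u\|_N^N,\qquad a(s)=\|\nabla(u\wedge s)\|_N^N,\qquad b=V\|u\|_N^N,\qquad \xi(s)=\frac{bL(s)}{N-1}.
\]
For a sequence $\{u_n\}$ these quantities carry the index $n$.

\subsection{Concentration estimates}

\begin{lemma}\label{conc}
If $u_n\ge0$, $\|u_n\|\le1$ and $\|u_n\|_N\to0$, then $\limsup\int_{\{u_n>1\}}e^{L(u_n)}\le D$.
\end{lemma}

\begin{proof}
By symmetrization we may take $u_n$ radial and nonincreasing. Fix $r>0$, and let $t_n\to0$ be the value of $u_n$ on $\partial B_r$. Set
\[
A_n=\max\{1/2,\|\nabla u_n\|_{L^N(B_r)}\},\qquad v_n=(u_n-t_n)^+/A_n.
\]
For large $n$ we have $t_n^N\capa_V(B_r)\le1-A_n^N$. This is clear if $A_n=1/2$, and otherwise it follows by testing the capacity with $(u_n\wedge t_n)/t_n$. H\"older's inequality in $\R^2$ then gives
\[
L(u_n)\le L(v_n)+\alpha\capa_V(B_r)^{-1/(N-1)}.
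\]
The sets $\{u_n>1\}$ lie in $B_r$ and their measure tends to zero. By Proposition \ref{classical}(iii), the upper limit is at most $e^H|B_r|\exp(\alpha\capa_V(B_r)^{-1/(N-1)})$. Let $r\to0$.
\end{proof}

\begin{lemma}\label{moments}
Let $\theta>0$, and let $u_n\ge0$ satisfy $a_n+\theta b_n\le1$ and $0<b_n\to0$. Put
\[
E_n=\int(u_n\wedge1)^{3N}e^{L(u_n)},\qquad E_n'=\int\frac{(u_n\wedge1)^{3N}e^{L(u_n)}}{\xi_n(u_n)} .
\]
Then $E_n$ and $E_n'$ are bounded, the contributions of $\{u_n>1/b_n\}$ to both tend to zero, and
\[
\limsup_n E_nE_n'\le\frac{eD^2}{2\theta}.
\]
\end{lemma}

\begin{proof}
We pass to subsequences freely and mostly omit the index $n$.

\smallskip

\noindent\emph{Step 1: rescaling.} Let $0\le v\le u$, $s\ge1$ and $\bar a=\|\nabla v\|_N^N\le 1$. Set
\[
\lambda=\Big(\bar a+\frac{N-1}{L(s)}\Big)^{-1/N},\qquad \tilde v(y)=\lambda v\big(\xi(s)^{1/N}y\big).
\]
Then $\lambda\ge c>0$. By a change of variables and by convexity,
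\begin{equation}\label{scale}
\|\tilde v\|\le1,\qquad \lambda^{N'}\ge1+\frac{1-\bar a}{N-1}-\frac1{L(s)} .
\end{equation}
Take $v=u\wedge s$, and apply Theorem \ref{thmA} to $\tilde v$ with $W=V$ and $q=N$. This gives
\begin{equation}\label{slice}
|\{u>s\}|\,e^{L(s)}\le C\xi(s)\exp\Big(-\frac{(1-a(s))L(s)}{N-1}\Big)\le C\xi(s)e^{-\theta\xi(s)} .
\end{equation}
Cut $\{u>1\}$ into slices on which $L(u)$ varies by $1$. Summing \eqref{slice} over the slices shows that $\{u>1/b\}$ contributes at most $Cb^{-1}\exp(-cb^{-1/(N-1)})=o(1)$ to $E+E'$.

\smallskip

\noindent\emph{Step 2: the negligible heights.} For fixed $T\ge1$, the Gagliardo--Nirenberg inequality $\|u\wedge1\|_{2N}^{2N}\le Ca(1)b$ shows that
\begin{equation}\label{GN}
\{u\le T\}\ \text{ contributes at most $C_Tb$ to $E$ and at most $C_Ta(1)$ to $E'$.}
\end{equation}
Fix a small $\delta>0$, and let
\[
s_n=\inf\{s\ge1:a(s)\ge1-\delta\}\in[1,\infty],\qquad s_n'=\frac{s_n}{1-2\delta^{1/N}},\qquad \Omega=\{s_n<u\le s_n'\}.
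\]
On $\{1<u\le s_n\}$ we sum the first inequality in \eqref{slice}, in which $1-a(s)\ge\delta$. If $s_n<\infty$, then $\|\nabla(u-s_n)^+\|_N^N\le\delta$, and $L(\delta^{-1/N}(u-s_n))\ge2L(u)$ on $\{u>s_n'\}$. On this set we use Moser's inequality and $|\{u>s_n\}|\le Cb$. Together these estimates give
\begin{equation}\label{rest}
\int_{\{u>1\}\setminus\Omega}e^{(1+\delta/N)L(u)}\le C_\delta\, b .
\end{equation}
So $\Rn\setminus\Omega$ contributes $o(1)$ to $E$ and $O(1)$ to $E'$. If $s_n$ is infinite or bounded, then $E\to0$, $E'$ is bounded, and the proof is complete.

\smallskip

\noindent\emph{Step 3: the main heights.} Assume that $s_n$ is finite and tends to infinity. Use Step 1 with $v=u$ and $s=s_n$. Since $1-\delta\le a\le1$, the factor $\lambda$ is bounded above and below, and $\|\tilde u\|_N\to0$. By Lemma \ref{conc}, $J=\int_{\{\tilde u>1\}}e^{L(\tilde u)}$ satisfies $\limsup J\le D$.

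\noindent Let $x=\xi(s_n)$ and $1+\eta=(1-2\delta^{1/N})^{-N'}$. On $\Omega$ we have $1\le L(u)/L(s_n)\le1+\eta$. Thus \eqref{scale} gives $\lambda^{N'}L(u)\ge L(u)+\theta x-1-\eta$ there, and
\begin{equation}\label{mid}
\int_\Omega e^{L(u)}\le Jxe^{1+\eta-\theta x},\qquad \int_\Omega\frac{e^{L(u)}}{\xi(u)}\le Je^{1+\eta-\theta x}.
\end{equation}
Hence $E$ and $E'$ are bounded. If $J\to0$, then $E\to0$ and we are done.

\noindent Otherwise we may assume that $J\ge c>0$. Since $|\{\tilde u>1\}|\to0$, Lemma \ref{higher} forces $\|\nabla(\tilde u-T)^+\|_N\to1$ for every $T>0$. Therefore $a(1)\to0$. Use \eqref{GN} on $\{u\le T\}$ and \eqref{rest} on $\{u>T\}\setminus\Omega$, and let $T\to\infty$. This shows that $\Rn\setminus\Omega$ contributes $o(1)$ to $E'$ too. By \eqref{mid},
\[
\limsup EE'\le D^2e^{2+2\eta}\max_{x>0}xe^{-2\theta x}=\frac{e^{1+2\eta}D^2}{2\theta}.
\]
Finally, $\eta\to0$ as $\delta\to0$.
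\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Let $\mathcal P$ be the set of $p\in C^2([0,\infty))$ with $p\ge0$, $-1\le p'\le0$ and $|p''|\le1$. For $p\in\mathcal P$ and $q\ge3N$ consider, for $s>0$,
\begin{equation}\label{family}
F(s)=\ell_*e^{-p(s)}\frac{s^qe^{L(s)}}{(1+s)^{q+N'}}\le\ell_*\alpha\,e^{-p(s)}(s\wedge1)^{3N}\frac{e^{L(s)}}{L(s)} .
\end{equation}
We have
\[
\frac1{h(s)}=\frac q{s(1+s)}-\frac{N'}{1+s}-p'(s)+L'(s)\ge\frac12\Big(\frac q{s(1+s)}+L'(s)\Big),
\]
and differentiation gives $|h'|\le C(h/s+h^2)$. Therefore $h'(s)\to0$ as $s\to\infty$. Also $\sup|h'|\le\eps_q$, where $\eps_q\to0$ as $q\to\infty$, uniformly in $p$. For large $q$, the nonlinearity thus satisfies $(h_1)$--$(h_3)$ and \eqref{old2}, and $f(s)\asymp s^{q-1}$ near zero.

\noindent Let $u$ be a nontrivial solution with $\I(u)\le1/N$. Then $u\ge0$ and $M=M(u)>0$.

\smallskip

\noindent\emph{Step 1: the Pohozaev identity.} Since $F(u)\in L^1(w\,dx)\cap L^r$ for all $1\le r<\infty$, the function $\Phi=I_N*F(u)$ is $C^1$. The right hand side of \eqref{main} is in $L^2_{\rm loc}$, so $u$ is locally bounded, and then $C^1$ by \cite{To}. For $C^1$ solutions of $-\Delta_Nu=g$ with $g$ continuous, and for $Y\in C_c^1(\Rn,\Rn)$, one has \cite{DMS}
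\[
\int\Big(|\nabla u|^{N-2}\nabla u\cdot DY\,\nabla u-\frac1N|\nabla u|^N\operatorname{div}Y\Big)=\int g\,Y\cdot\nabla u .
\]
Take $Y=\zeta(x/R)x$, with $\zeta$ a cutoff equal to $1$ near the origin, and let $R\to\infty$. The left hand side tends to zero. After an integration by parts, the right hand side is
\[
\int\Big(\frac VNu^N-\Phi F(u)\Big)\operatorname{div}Y+\frac1{2\gamma}\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}F(u(x))F(u(y)).
\]
Dominated convergence gives the first of the relations
\begin{equation}\label{poh}
b+\frac{M^2}{2\gamma}=2N\F(u),\qquad a+\frac b2\le1+\frac{M^2}{4\gamma}.
\end{equation}
The second follows from the first and $N\I(u)\le1$.

\noindent Testing the equation with $h(u)$ gives $2\F(u)\le\eps_q\|u\|^N$, while $\|u\|^N\le1+N\F(u)$. Hence, uniformly in $p$ and $u$,
\begin{equation}\label{small}
a\le1+o(1),\qquad b+M^2\to0\qquad\text{as }q\to\infty .
\end{equation}

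\smallskip

\noindent\emph{Step 2: there is $q_0$ such that $M^2\le\gamma b$ whenever $q\ge q_0$.} Suppose instead that $\gamma b<M^2$ along a sequence with $q\to\infty$. Let $\delta=1/36$. Cover $\Rn$ by balls $B_\delta(x_j)$ whose doubles have bounded overlap. Call $j$ bad if $\int_{B_{2\delta}(x_j)}|\nabla u|^N>2/3$. Eventually $a\le4/3$, so any two bad doubled balls intersect. They are therefore all contained in one ball $B_{6\delta}(z)$.

\noindent If $j$ is not bad, let $\zeta_j$ be a standard cutoff between $B_\delta(x_j)$ and $B_{2\delta}(x_j)$. Since $b\to0$, eventually $\|\nabla(\zeta_ju)\|_N^N\le3/4$ for all such $j$. Fix $1<r_0<(4/3)^{1/(N-1)}$. By \eqref{family} and Proposition \ref{classical}(ii),
\begin{equation}\label{good}
\int_{B_\delta(x_j)}\big(F(u)+F(u)^{r_0}\big)\le C\int_{B_{2\delta}(x_j)}u^N .
\end{equation}
Let $g$ be the restriction of $F(u)$ to the complement of $B_{6\delta}(z)$. Summing \eqref{good} gives $\|g\|_1+\|g\|_{r_0}^{r_0}\le Cb\le CM^2$. As $r_0<2$ and $M\to0$, we get $\|g\|_1+\|k_+*g\|_\infty=o(M)$. Hence
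\[
\gamma\Phi(x)\le-M\log\tfrac32+o(M)<0\qquad\text{for }|x-z|\ge2 .
\]
Lemma \ref{decay} and \eqref{good} now give $\int w(x-z)g\le Cb=o(M)$. Since $k_-(x-y)\le Cw(x-z)w(y-z)$, we conclude that
\[
2\gamma\F(u)\ge M^2\Big(\log\frac1{12\delta}-o(1)\Big)=M^2(\log3-o(1)).
\]
But \eqref{poh} and $\gamma b<M^2$ give $2\gamma\F(u)\le\frac3{2N}M^2$, a contradiction.

\smallskip

\noindent\emph{Step 3: for each $j\ge1$ there is $\beta_j>0$ such that, if $q\ge q_0$ and $b\le\beta_j$, then $p(1/b)<1/j$.} Otherwise there are $q_n\ge q_0$, $p_n\in\mathcal P$ and corresponding solutions $u_n$, with $b_n\to0$ and $p_n\ge1/j$ on $[0,1/b_n]$. We write $F_n$, $M_n$ and $\F_n$ for the associated quantities.

\noindent By Step 2 and \eqref{poh}, $a_n+b_n/4\le1$. Lemma \ref{moments} and \eqref{family} give
\[
M_n\le\frac{\ell_*\alpha\, b_n}{N-1}\big(e^{-1/j}E_n'+o(1)\big),\qquad \int F_n(u_n)L(u_n)\le\ell_*\alpha\big(e^{-1/j}E_n+o(1)\big).
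\]
In particular $M_n=O(b_n)$. By \eqref{poh}, Lemma \ref{moments} therefore applies with every $\theta<1/2$, so that $\limsup E_nE_n'\le eD^2$. We also have $\log F_n\le L+C$ and $M_n^2(1+|\log M_n|)=o(b_n)$. Combining \eqref{poh}, Proposition \ref{classical}(iv) and \eqref{rel}, we find
\[
\gamma b_n\le2N\gamma\F_n(u_n)\le M_n\int F_n(u_n)L(u_n)+o(b_n)\le\gamma b_n\big(e^{-2/j}+o(1)\big).
\]
This is a contradiction.

\smallskip

\noindent\emph{Step 4: conclusion.} We may assume that $\beta_j$ decreases to $0$.

\noindent If $\ell<\ell_*$, take $p\equiv\log(\ell_*/\ell)$, which gives \eqref{example}, and choose $j$ with $p\ge1/j$. For large $q$, \eqref{small} forces $b\le\beta_j$. This contradicts Step 3.

\noindent If $\ell=\ell_*$, take $p\in\mathcal P$ decreasing to $0$ so slowly that $p(1/\beta_{j+1})\ge1/j$ for all $j$. For large $q$, \eqref{small} forces $b\le\beta_1$. Then $\beta_{j+1}<b\le\beta_j$ for some $j$, and so $p(1/b)\ge1/j$. This again contradicts Step 3.

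\noindent In both cases there is no nontrivial solution with $\I(u)\le1/N$. By Lemma \ref{level}, $m_V\le1/N$. If the inequality were strict, Section \ref{var} would produce such a solution. Hence $m_V=1/N$. \qed

\end{document}
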